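\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\bar{\mathbf u}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\title[Linearized 2D Euler: damping and recurrence]{Inviscid Damping and Generic Recurrence Near Monotone Vortices in Linearized 2D Euler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the long-time behavior of the linearized 2D Euler flow at a monotone vortex depends on the vortex, for perturbations tangent to its rearrangement class and angular modes $|n|\ge2$. For every bounded non-increasing profile, smooth or not, singular spectrum can occur only at radii where the derivative of the profile exists and vanishes. If there are no such radii, every perturbation is damped. This is the generic case among Lipschitz profiles.

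For every modulus of continuity weaker than Lipschitz the opposite holds. The generic profile is strictly decreasing, the spectrum is purely singular continuous, and every solution returns arbitrarily close to its datum at arbitrarily large times. Moreover, for a dense set of strictly decreasing profiles, the time-periodic solutions form a complete basis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The vorticity of an ideal fluid filling the plane evolves according to
\begin{equation}\label{euler}
\pa_t\omega+\mathbf u\cdot\nabla\omega=0,\qquad \mathbf u=\nabla^\perp\Delta^{-1}\omega,\qquad \nabla^\perp=(-\pa_2,\pa_1).
\end{equation}
Every radial function $\varpi(r)$ is a steady solution, with velocity
\[
\bu=\Omega(r)\,\mathbf x^\perp,\qquad \Omega(r)=\frac1{r^2}\int_0^r s\,\varpi(s)\,ds .
\]
In polar coordinates, the linearization of \eqref{euler} at $\varpi$ is
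\begin{equation}\label{linear}
\pa_t w+\Omega\,\pa_\theta w+v_r\,\pa_r\varpi=0,\qquad \mathbf v=\nabla^\perp\Delta^{-1}w .
\end{equation}

We call $\varpi:[0,\infty)\to[0,\infty)$ a \emph{monotone vortex} if it is non-increasing, right-continuous, not identically zero, and tends to $0$ at infinity. The Gaussian, the algebraic vortex $(1+r^2)^{-1}$ and the Rankine vortex are examples. A non-radial solution of \eqref{linear} is \emph{damped} if $\|\mathbf v(t)\|_{L^2}\to0$ as $t\to\infty$. In this paper we isolate a property of the profile that forces damping, and we find the exact regularity at which damping stops being typical.

\subsection{Motivation and background}

The Rankine vortex carries the undamped waves discovered by Kelvin. It has long been understood in the physics literature that such a wave decays if the vorticity gradient is non-zero at the radius where the fluid turns with the wave; see Briggs, Daugherty and Levy \cite{BDL}.

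The rigorous theory concerns regular profiles. Bedrossian, Coti Zelati and Vicol \cite{BCV} proved damping with sharp rates, axisymmetrization and vorticity depletion for smooth, sufficiently decaying vortices with $\varpi'(r)<0$ for all $r>0$. Ionescu and Jia \cite{IJ} refined the analysis in Gevrey classes, and Coti Zelati and Zillinger \cite{CZZ} treated a class of degenerate circular flows. For shear flows we mention \cite{St,WZZ}, and the use of the RAGE theorem by Lin and Xu \cite{LX} to obtain damping in time average.

In the other direction, Lin and Zeng \cite{LZ} showed that non-shear steady states accumulate at the Couette flow in low regularity. The closest work to ours is that of Castro and Lear \cite{CL}. They flatten $(1+r^2)^{-1}$ on a short interval and prove that, for a large angular mode $n$, equation \eqref{linear} at the new profile has a time-periodic solution. Damping can therefore be destroyed by a change of the vortex that is small in $C^\alpha$, $\alpha<1$. Their example has a flat piece and exhibits one undamped wave. It raises three questions.
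\begin{enumerate}
\item Is damping due to strict monotonicity, to smoothness, or to something else?
\item Is its failure exceptional or typical?
\item How many perturbations can escape it?
\end{enumerate}
Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} answer these questions in turn.

Several ideas in the proofs are classical. The self-adjoint form of \eqref{linear} reflects Arnold's variational principle and is used in \cite{IJ}. The substitution of Section \ref{s:ode} is the radial version of the one used by Howard \cite{Ho}, and variants of it appear in \cite{WZZ,BCV}. Our way of locating singular spectrum is modelled on the theory of rank-one perturbations of Aronszajn \cite{Ar} and Donoghue \cite{Do}. The category argument follows Simon \cite{Si}. The main new step is Proposition \ref{p:key}, which shows that the critical layer of a completely arbitrary monotone vortex behaves like a rank-one perturbation.

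\subsection{Statement of the main results}

Let $\mu=-d\varpi$, a positive measure on $(0,\infty)$ of mass $\varpi(0)$. As in \cite{CL}, we consider perturbations proportional to the vorticity gradient:
\begin{equation}\label{ansatz}
w=-\frac{\varphi(r,\theta)}{r}\,\pa_r\varpi,\qquad\text{that is,}\qquad w\,d\mathbf x=\varphi\,d\mu(r)\,d\theta .
\end{equation}
These are the first variations of rearrangements of $\varpi$: displacing the fluid along $\nabla^\perp\chi$ gives $\varphi=-\pa_\theta\chi$. If $\varpi'\le -c<0$ on a closed annulus, every $w\in L^2$ supported there has this form. Also as in \cite{CL}, we leave aside the radial modes and the modes $\pm1$, which contain the translations. The phase space is
\[
\cH=\Big\{\varphi=\sum_{|n|\ge2}\varphi_n(r)e^{in\theta}\ :\ \|\varphi\|^2=\sum_{|n|\geq 2}\int|\varphi_n|^2\,d\mu<\infty\Big\}.
\]
For smooth profiles this is the weighted space of \cite{IJ}. We check in the appendix that \eqref{linear} becomes
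\begin{equation}\label{evol}
\pa_t\varphi_n=-in\,L_{|n|}\varphi_n,\qquad L_n=\Omega-K_n,\qquad K_nf(r)=\frac1{2n}\int\Big(\frac{\min(r,s)}{\max(r,s)}\Big)^nf(s)\,d\mu(s),
\end{equation}
and that
\begin{equation}\label{energy}
\|\mathbf v\|_{L^2(\R^2)}^2=2\pi\sum_{|n|\ge2}\langle K_{|n|}\varphi_n,\varphi_n\rangle_{L^2(\mu)} .
\end{equation}
Each $L_n$ is bounded and self-adjoint on $L^2(\mu)$, so \eqref{evol} defines a unitary group $U(t)$ on $\cH$. A real eigenfunction $L_nf=\lambda f$ gives the time-periodic solution $\varphi=f(r)\cos(n(\theta-\lambda t))$.

Our first theorem assumes no regularity and no rate of decay. It is stated in terms of the set
\[
Z=Z(\varpi)=\{r>0:\ \varpi\text{ is differentiable at }r\text{ and }\varpi'(r)=0\}.
\]

\begin{theorem}\label{thmA}
Let $\varpi$ be any monotone vortex and let $n\ge2$.
\begin{enumerate}
\item[(a)] The absolutely continuous part of $L_n$ is unitarily equivalent to multiplication by $\Omega$ on $L^2(|\varpi'|\,dr)$, where $\varpi'$ is the almost everywhere derivative.
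\item[(b)] The singular part of the spectral measure of $L_n$ is carried by $\Omega(Z)$.
\end{enumerate}
In particular, if $Z$ is empty, then the solution of \eqref{linear} is damped for every datum in $\cH$.
\end{theorem}

To say what is typical we need a topology on profiles. Let $\rho$ be a continuous, increasing, concave function on $[0,\infty)$ with
\begin{equation}\label{rho}
\rho(0)=0,\qquad \lim_{t\to0^+}\rho(t)/t=\infty .
\end{equation}
Let $\cM_\rho$ be the set of monotone vortices whose modulus of continuity is $o(\rho(t))$ as $t\to0$, with the distance given by
\[
\|f\|_\rho=\sup|f|+\sup_{r\ne s}\frac{|f(r)-f(s)|}{\rho(|r-s|)} .
\]
It contains all Lipschitz monotone vortices. One may take $\rho(t)=t^\alpha$ with $\alpha<1$, or $\rho(t)=t\log(e+1/t)$, which controls all these H\"older norms at once. Let $\cM_\rho^*$ consist of those $\varpi\in\cM_\rho$ with $\int(1+|\mathbf x|^2)\varpi\,d\mathbf x<\infty$, with this weighted $L^1$ norm added to $\|\cdot\|_\rho$. Finally, let $\cM_{\rm Lip}$ be the set of Lipschitz monotone vortices, with the $W^{1,\infty}$ distance. Each of these spaces becomes complete when the zero function is added, so each is a Baire space. \emph{Generic} means belonging to a countable intersection of open dense sets.

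\begin{theorem}\label{thmB}
\leavevmode
\begin{enumerate}
\item[(a)] For generic $\varpi\in\cM_{\rm Lip}$, every datum in $\cH$ is damped.
\item[(b)] Let $\rho$ satisfy \eqref{rho} and let $\cM$ be $\cM_\rho$ or $\cM^*_\rho$. For generic $\varpi\in\cM$, no non-zero datum in $\cH$ is damped. More precisely, $\varpi$ is strictly decreasing, every $L_n$ with $n\geq2$ has purely singular continuous spectrum, and there are times $s_k,t_k\to\infty$ such that for all $\varphi\in\cH$
\[
U(s_k)\varphi\rightharpoonup0,\qquad U(t_k)\varphi\to\varphi\quad\text{in }\cH .
\]
The corresponding velocity satisfies
\[
\|\mathbf v(s_k)\|_{L^2}\to0,\qquad \|\mathbf v(t_k)-\mathbf v(0)\|_{L^2}\to0,\qquad \lim_{T\to\infty}\frac1T\int_0^T\|\mathbf v(t)\|_{L^2}^2\,dt=0 .
\]
\end{enumerate}
\end{theorem}

Thus the threshold is exactly Lipschitz continuity. Below it, a generic vortex has no time-periodic solution in $\cH$, and yet every perturbation revives infinitely often. The opposite extreme is also dense.

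\begin{theorem}\label{thmC}
Let $\cM$ be as in Theorem \ref{thmB}(b). There is a dense set of strictly decreasing $\varpi\in\cM$ such that, for every $n\ge2$, the operator $L_n$ has an orthonormal basis of eigenfunctions, with eigenvalues dense in $[0,\varpi(0)/2]$. For these vortices every solution in $\cH$ is almost periodic, and $\inf_t\|\mathbf v(t)\|_{L^2}>0$ unless the solution is zero.
\end{theorem}

The revivals can be seen in the full equation.

\begin{corollary}\label{corD}
Let $\varpi\in\cM_\rho^*$ be as in Theorem \ref{thmB}(b). Let $0\ne\chi\in C_c^\infty(\R^2\setminus\{0\})$ be real, with no angular modes $0,\pm1$, and let $Y_\e$ be the flow of $\nabla^\perp\chi$. Let $\mathbf u^\e$ be the velocity of the solution of \eqref{euler} with datum $\varpi\circ Y_\e^{-1}$. Given $N\geq1$ and $\delta>0$, there are times $0<s_1<t_1<\dots<s_N<t_N$ such that, for all small $\e>0$ and all $j\le N$,
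\[
\|\mathbf u^\e(s_j)-\bu\|_{L^2}+\|\mathbf u^\e(t_j)-\mathbf u^\e(0)\|_{L^2}\le\delta\,\|\mathbf u^\e(0)-\bu\|_{L^2}.
\]
\end{corollary}

\begin{remark}
Smoothness is not necessary for damping, since Theorem \ref{thmA} even allows jumps. Strict monotonicity, in the sense that $\varpi(r)>\varpi(s)$ for $r<s$, is not sufficient. The hypothesis $Z=\emptyset$ is sharp: by Proposition \ref{p:gap}, a single point of $Z$ can carry a time-periodic solution. The same proposition gives the wave of \cite{CL} for all $n\ge2$ and for a flat interval of any length.
\end{remark}

\begin{remark}
By Theorem \ref{thmA}(a), the profiles in Theorems \ref{thmB}(b) and \ref{thmC} have $\varpi'=0$ almost everywhere. This is unavoidable, because every other monotone vortex has an infinite-dimensional space of damped perturbations.
\end{remark}

\begin{remark}
The relaxation conjecture of Shnirelman and \v Sver\'ak asserts, among other things, that weak limits of 2D Euler orbits have precompact orbits. Its analogue holds for scalars transported by an autonomous $C^1$ field; see \cite[Section 4]{El}. Theorem \ref{thmB}(b) shows that its analogue for the linearized Euler equation in $\cH$ is false, although $\bu$ is $C^1$. Indeed, every $\varphi\neq0$ is a limit point of its own orbit, and that orbit is not precompact.
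\end{remark}

\begin{remark}
The theorems above are linear. In Corollary \ref{corD} the times are fixed before $\e\to0$, and we prove nothing about $t\to\infty$ at fixed amplitude. Theorem \ref{thmA} gives no decay rates, so for smooth profiles it does not replace the estimates of \cite{BCV,IJ}.
\end{remark}

\section{Analyzing the operator $L_n$}

We use the following standard facts about bounded self-adjoint operators; see \cite{Ka,Te}.
\begin{enumerate}
\item[(F1)] Two operators whose difference is trace class have unitarily equivalent absolutely continuous parts (Kato--Rosenblum). If the difference is compact, they have the same essential spectrum (Weyl).
\item[(F2)] The singular part of the spectral measure of a vector $f$ for $L$ is carried by the set of $\lambda$ such that $\im\langle(L-\lambda-i\eta)^{-1}f,f\rangle\to\infty$ as $\eta\to0^+$ (de la Vall\'ee Poussin).
\item[(F3)] If $f$ has absolutely continuous spectral measure, then $e^{-itL}f\rightharpoonup0$ as $|t|\to\infty$. If the measure has no atoms and $K$ is compact, then $\frac1T\int_0^T\|Ke^{-itL}f\|^2dt\to0$ (RAGE).
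\item[(F4)] The Riesz projection of an isolated eigenvalue of finite multiplicity varies continuously in norm, with constant rank, under perturbations that are small in norm.
\end{enumerate}

In Sections 2--4 we work in the variable $x=\log r\in\R$, keeping the names $\mu$ and $\Omega$. Then
\begin{equation}\label{kernel}
\Omega(x)=\frac12\int\min\big(1,e^{2(y-x)}\big)\,d\mu(y),\qquad K_nf(x)=\int G_n(x,y)f(y)\,d\mu(y),
\end{equation}
where $G_n(x,y)=e^{-n|x-y|}/(2n)$ is the Green function of $-\pa_x^2+n^2$. The function $\Omega$ is Lipschitz and decreases from $\Omega_0:=\varpi(0)/2$ to $0$, with
\begin{equation}\label{Om}
\Omega'(x)=-e^{-2x}b(x),\qquad b(x):=\int_{(-\infty,x]}e^{2y}\,d\mu(y),\qquad \Omega''+2\Omega'=-\mu .
\end{equation}
Hence each $\lambda\in(0,\Omega_0)$ equals $\Omega(x_\lambda)$ for a unique point $x_\lambda$, the \emph{critical point}. Near $x_\lambda$, the function $b$ is bounded below by a positive constant.

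\begin{lemma}\label{l:basic}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] $K_n$ is positive, injective and trace class, with trace $\varpi(0)/(2n)$.
\item[(b)] The spectral measure of $L_n$ is carried by $(0,\Omega_0)$. If $x_\lambda\notin\supp\mu$, then $\lambda$ is in the resolvent set or is an isolated eigenvalue of finite multiplicity.
\item[(c)] A bounded sequence in $\cH$ tends weakly to $0$ if and only if the associated velocities tend to $0$ in $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $K_n=TT^*$, where $T:L^2(\R)\to L^2(\mu)$ has kernel $\mathbf 1_{y<x}e^{-n(x-y)}$. The squared Hilbert--Schmidt norm of $T$ is $\mu(\R)/(2n)$. If $T^*f=0$, then $\int_{x>y}e^{-nx}f\,d\mu=0$ for almost every $y$, and so $f=0$.

(b) By (a), $\langle L_nf,f\rangle<\Omega_0\|f\|^2$ for $f\ne0$. Next, $0\le G_n\le G_1/n$, and \eqref{kernel} gives $\int G_1(x,y)e^{y-x}d\mu(y)=\Omega(x)$. Using $2|f(x)f(y)|\le|f(x)|^2e^{y-x}+|f(y)|^2e^{x-y}$, we obtain
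\[
\langle L_nf,f\rangle\ge\Big(1-\frac1n\Big)\int\Omega|f|^2d\mu>0\qquad\text{for }f\neq0 .
\]
This proves the first claim. If $x_\lambda\notin\supp\mu$, then multiplication by $\Omega-\lambda$ is invertible on $L^2(\mu)$, and Weyl's theorem gives the second.

(c) Since $\|K_n\|\to0$, the operator $\bigoplus K_{|n|}$ on $\cH$ is compact, positive and injective. Now use \eqref{energy}.
\end{proof}

\section{From the integral equation to an ODE}\label{s:ode}

Fix $n\ge2$ and $\lambda\in(0,\Omega_0)$. For $0\le\eta\le1$ set
\[
z=\lambda+i\eta,\qquad V=\Omega-z,\qquad E=e^xV,\qquad a=E^2,\qquad\kappa=n^2-1>0 .
\]
The resolvent of $L_n$ is governed by the Rayleigh equation
\begin{equation}\label{ray}
-\psi''+n^2\psi=\frac{\psi}{V}\,\mu .
\end{equation}
We consider it on intervals where $V\ne0$. Its solutions are continuous functions whose derivative has locally bounded variation.

\subsection{Removing the measure}
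By \eqref{Om}, the function $E$ solves \eqref{ray} with $n=1$:
\begin{equation}\label{E}
-E''+E=\frac EV\,\mu .
\end{equation}
Given a solution $\psi$ of \eqref{ray}, define
\[
h=\psi/E,\qquad p=E\psi'-E'\psi .
\]
Since $E$ and $\psi$ are continuous, the product rule gives $dp=E\,d\psi'-\psi\,dE'=\kappa E\psi\,dx$. The terms containing $\mu$ cancel, and we obtain
\begin{equation}\label{sys}
h'=p/a,\qquad p'=\kappa\,a\,h .
\end{equation}
This system has continuous coefficients, however rough the profile is. For any solution of \eqref{sys} we write $\psi=Eh$. The Wronskian of two solutions,
\[
W(\psi_1,\psi_2)=p_1h_2-h_1p_2=\psi_1'\psi_2-\psi_1\psi_2',
\]
is constant.

\subsection{The solutions on the left and on the right}
Let $x_1<x_\lambda$. On $(-\infty,x_1]$ the measure $\mu/V$ is finite, and it depends continuously on $\eta\in[0,1]$ in total variation. The Volterra equation
\[
F(x)=1-\int_{(-\infty,x)}\frac{1-e^{-2n(x-y)}}{2n}\,F(y)\,\frac{d\mu(y)}{V(y)}
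\]
is solved by its Neumann series, whose $j$-th term is at most $C^j/j!$. Then $\psi_-=e^{nx}F$ solves \eqref{ray}, with $\psi_-=e^{nx}(1+o(1))$ and $\psi_-'=O(e^{nx})$ at $-\infty$. In the same way we obtain a solution on the right of $x_\lambda$, with $\psi_+=e^{-nx}(1+o(1))$ and $\psi_+'=O(e^{-nx})$ at $+\infty$.

Let $(h_\pm,p_\pm)$ be the corresponding solutions of \eqref{sys}. On their own side of $x_\lambda$, they are continuous in $\eta\in[0,1]$ and real for $\eta=0$. For $\eta>0$ we extend them to $\R$ by \eqref{sys}.

\begin{lemma}\label{l:sign}
For $\eta=0$, the functions $|p_-|$ on $(-\infty,x_\lambda)$ and $|p_+|$ on $(x_\lambda,\infty)$ are positive and increase as $x$ moves towards $x_\lambda$.
\end{lemma}

\begin{proof}
We have $|E|+|E'|\le Ce^x$ and $n\ge2$, so $p_\pm\to0$ at $\pm\infty$. Therefore
\[
p_-(x)=\kappa\int_{-\infty}^xa\,h_-\,dy,\qquad p_+(x)=-\kappa\int_x^\infty a\,h_+\,dy,
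\]
with $a>0$. Near $-\infty$ we have $h_->0$. As long as this holds, $p_->0$ and so $h_-'>0$. Hence it holds on all of $(-\infty,x_\lambda)$. Near $+\infty$ we have $h_+<0$. As long as this holds, $p_+>0$, and so $h_+$ becomes more negative as $x$ decreases.
\end{proof}

\subsection{The resolvent}
For $\xi\in\R$, let $f_\xi=G_n(\cdot,\xi)\in L^2(\mu)$. We have $\langle f,f_\xi\rangle=K_nf(\xi)$, the function $K_nf$ is continuous on $\R$, and $K_n$ is injective. Thus the $f_\xi$ span a dense subspace when $\xi$ ranges over any dense subset of $\R$.

\begin{lemma}\label{l:green}
For $\eta>0$,
\[
W(\psi_-,\psi_+)\Big(\big\langle(L_n-z)^{-1}f_\xi,f_\xi\big\rangle+\frac1{2n}\Big)=\psi_-(\xi)\,\psi_+(\xi).
\]
\end{lemma}

\begin{proof}
Let $f=(L_n-z)^{-1}f_\xi$, and define $\psi=K_nf+f_\xi$ on $\R$. Then $\psi=Vf$ holds $\mu$-almost everywhere, and
\[
-\psi''+n^2\psi=\frac\psi V\,\mu+\delta_\xi,\qquad \psi(\xi)=\langle f,f_\xi\rangle+\frac1{2n}.
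\]
The associated pair $(h,p)$ solves \eqref{sys} away from $\xi$. At $\xi$, the function $h$ is continuous and $p$ jumps by $-E(\xi)$.

Both $\psi$ and $\psi'$ are bounded, because $f\mu$ is a finite measure. Evaluating at infinity, we find $W(\psi,\psi_-)=0$ on $(-\infty,\xi)$ and $W(\psi,\psi_+)=0$ on $(\xi,\infty)$. So $(h,p)=c_\pm(h_\pm,p_\pm)$ on these half-lines. At the point $\xi$ we have $h=c_-h_-=c_+h_+$ and $c_-p_--c_+p_+=E$. Consequently $(p_-h_+-h_-p_+)\,h=E\,h_-h_+$ at $\xi$. Multiplying by $E(\xi)$ gives the claim.
\end{proof}

\section{The critical layer}

\subsection{Reaching the critical point}
Fix an interval $I=[x_1,x_2]$ with $x_\lambda$ in its interior and $b(x_1)>0$. By \eqref{Om},
\begin{equation}\label{asize}
c\big((x-x_\lambda)^2+\eta^2\big)\le|a(x)|\le C\big((x-x_\lambda)^2+\eta^2\big)\qquad\text{for }x\in I .
\end{equation}
In this section, constants do not depend on $\eta$.

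\begin{lemma}\label{l:layer}
Let $(h,p)$ be a family of solutions of \eqref{sys} whose values at $x_1$ are continuous in $\eta\in[0,1]$ and real for $\eta=0$. Then, for $\eta>0$,
\[
p(x_\lambda)=P(\eta),\qquad h(x_\lambda)=P(\eta)\int_{x_1}^{x_\lambda}\frac{dx}{a}+R(\eta),
\]
where $P$ and $R$ have finite real limits as $\eta\to0^+$. The limit of $P$ equals $\lim_{x\uparrow x_\lambda}p(x)$ for the solution with $\eta=0$. The same statement holds from the right, with $x_2$ in place of $x_1$.
\end{lemma}

\begin{proof}
Eliminating $h$ from \eqref{sys}, we get
\[
p(x)=p(x_1)+\kappa\,h(x_1)\int_{x_1}^xa\,dy+\kappa\int_{x_1}^xk(x,s)\,p(s)\,ds,\qquad k(x,s)=\frac1{a(s)}\int_s^xa(y)\,dy .
\]
By \eqref{asize}, $|a(y)|\le C|a(s)|$ for $x_1\le s\le y\le x_\lambda$. Hence $k$ is bounded for $x_1\le s<x\le x_\lambda$, uniformly in $\eta\in[0,1]$. It also converges pointwise as $\eta\to0$. By the Neumann series and dominated convergence, $p$ is uniformly bounded on $[x_1,x_\lambda]$, and it converges at every point of this interval to the real, continuous solution for $\eta=0$.

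Write $d=x_\lambda-x$. Integrating $h'=p/a$ from $x_1$ gives $|h(x)|\le C/(d+\eta)$. Hence $|p'(x)|\le C(d+\eta)$, and
\[
|p(x)-P(\eta)|\le Cd\,(d+\eta)\le C|a(x)| .
\]
Therefore
\[
R(\eta)=h(x_1)+\int_{x_1}^{x_\lambda}\frac{p(x)-P(\eta)}{a(x)}\,dx
\]
has a real limit, again by dominated convergence.
\end{proof}

Define
\[
m(\eta)=\int_I\frac{dx}{a}.
\]
Let $\psi_1$ be a family as in the lemma coming from the left, and $\psi_2$ one coming from the right. Evaluating their Wronskian at $x_\lambda$, we find
\begin{equation}\label{wr}
W(\psi_1,\psi_2)=-P_1P_2\,m(\eta)+P_1R_2-R_1P_2 .
\end{equation}
Thus the only term that can be unbounded or non-real in the limit is the scalar $m(\eta)$. Up to boundary terms, it is a Cauchy integral of a positive measure.

\begin{lemma}\label{l:m}
For small $\eta>0$,
\[
\im m(\eta)\ge c\,\frac{\mu([x_\lambda-\eta,x_\lambda+\eta])}{\eta}-C\eta .
\]
\end{lemma}

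\begin{proof}
By \eqref{Om}, $(1/V)'=b/a$. Integration by parts gives
\[
m(\eta)=\Big[\frac1{bV}\Big]_{x_1}^{x_2}+\int_{(x_1,x_2]}\frac{d\nu}{V},\qquad \nu=-d\Big(\frac1b\Big).
\]
The boundary term has imaginary part $O(\eta)$. On $(x_1,x_2]$ we have $d\nu\ge b(x_2)^{-2}e^{2x}d\mu\ge c\,d\mu$. Finally, $\im(1/V)=\eta/|V|^2$ is positive everywhere, and it is at least $c/\eta$ when $|x-x_\lambda|\le\eta$.
\end{proof}

\subsection{The support of the singular spectrum}

\begin{proposition}\label{p:key}
Let $\lambda\in(0,\Omega_0)\setminus\Omega(Z)$ and $\xi\ne x_\lambda$. Then
\[
\liminf_{\eta\to0^+}\big|\big\langle(L_n-\lambda-i\eta)^{-1}f_\xi,f_\xi\big\rangle\big|<\infty .
\]
\end{proposition}

\begin{proof}
Assume $\xi<x_\lambda$; the other case is symmetric. Choose $I$ with $\xi<x_1$. By Lemmas \ref{l:sign} and \ref{l:layer}, the quantities $P_\pm$ associated with $\psi_\pm$ have non-zero real limits. So \eqref{wr} gives, for small $\eta$,
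\[
W(\psi_-,\psi_+)=-P_-P_+\big(m(\eta)+B(\eta)\big),
\]
where $B(\eta)$ has a finite real limit.

Next we bound the right-hand side in Lemma \ref{l:green}. The factor $\psi_-(\xi)$ is bounded. Let $\hat\psi$ correspond to the solution of \eqref{sys} with $(h,p)(\xi)=(0,E(\xi))$. The system is regular on $[\xi,x_1]$ up to $\eta=0$, so Lemma \ref{l:layer} applies to $\hat\psi$. By \eqref{wr},
\[
|\psi_+(\xi)|=|W(\hat\psi,\psi_+)|\le C(1+|m(\eta)|).
\]
Whenever $m+B\neq0$, we conclude that
\begin{equation}\label{final}
\big|\big\langle(L_n-z)^{-1}f_\xi,f_\xi\big\rangle\big|\le \frac1{2n}+C\,\frac{1+|m|}{|m+B|}\le C\Big(1+\frac1{|m+B|}\Big).
\end{equation}

Since $\varpi$ is monotone, $\mu([x_\lambda-\eta,x_\lambda+\eta])=o(\eta)$ holds if and only if $e^{x_\lambda}\in Z$. This is excluded by hypothesis. By Lemma \ref{l:m}, there is a sequence $\eta_j\to0$ along which $\im m\ge c>0$. Since $\im B\to0$, the right-hand side of \eqref{final} is bounded along this sequence.
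\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By (F1) and Lemma \ref{l:basic}(a), the absolutely continuous part of $L_n$ is equivalent to that of multiplication by $\Omega$ on $L^2(\mu)$. The function $\Omega$ is locally bi-Lipschitz to the right of $\inf\supp\mu$. So the absolutely continuous subspace of this multiplication operator is $L^2(\mu_{\rm ac})$, and $d\mu_{\rm ac}=|\varpi'|\,dr$. This proves (a).

Let $\mathcal N=(0,\Omega_0)\setminus\Omega(Z)$. By (F2) and Proposition \ref{p:key}, the singular part of the spectral measure of $f_\xi$ gives no mass to $\mathcal N\setminus\{\Omega(\xi)\}$. Hence the singular continuous spectral projection of $\mathcal N$ annihilates every $f_\xi$, and so it is zero. Likewise, for $\lambda\in\mathcal N$, the eigenprojection at $\lambda$ annihilates $f_\xi$ for all $\xi\ne x_\lambda$, and so it is zero. Together with Lemma \ref{l:basic}(b), this proves (b).

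If $Z=\emptyset$, every $L_n$ is purely absolutely continuous. By (F3) and the density of finite sums of modes, $U(t)\varphi\rightharpoonup0$ for all $\varphi\in\cH$. Lemma \ref{l:basic}(c) gives damping.
\end{proof}

\subsection{Flat intervals and isolated zeros}
The following result shows that $Z$ can indeed carry eigenvalues.

\begin{proposition}\label{p:gap}
Let $n\ge2$. Suppose that $\mu((\alpha,\beta))=0$ for some finite $\alpha<\beta$, and that
\begin{equation}\label{div}
\int_{(-\infty,\alpha]}\frac{d\mu(x)}{\alpha-x}=\int_{[\beta,\infty)}\frac{d\mu(x)}{x-\beta}=\infty .
\end{equation}
\begin{enumerate}
\item[(a)] $L_n$ has an eigenvalue with critical point in $(\alpha,\beta)$.
\item[(b)] For every small $\delta>0$ there is $x_0\in(\alpha,\beta)$ such that, for the vortex with measure $\mu+\delta(x-x_0)^2\mathbf 1_{(\alpha,\beta)}dx$, the operator $L_n$ has an eigenvalue with critical point $x_0$.
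\end{enumerate}
\end{proposition}

Condition \eqref{div} holds for the profile of \cite{CL}. In that case the vortex in (b) is Lipschitz and strictly decreasing, and its set $Z$ is a single point.

\begin{proof}
(a) For $\lambda\in(\Omega(\beta),\Omega(\alpha))$, the signed measure $\mu/(\Omega-\lambda)$ is finite. Set
\[
\tau(\lambda)=\sup\Big\{\int\frac{\psi^2\,d\mu}{\Omega-\lambda}\ :\ \psi\in H^1(\R)\text{ real},\ \int(\psi'^2+n^2\psi^2)\,dx=1\Big\}.
\]
The quadratic form is weakly continuous on $H^1$, so the supremum is attained when it is positive. Also, $\tau$ is continuous. If $\tau(\lambda)=1$, a maximizer solves \eqref{ray}, and $f=\psi/(\Omega-\lambda)$ satisfies $L_nf=\lambda f$. It therefore suffices to show that $\tau$ takes values on both sides of $1$.

As $\lambda\uparrow\Omega(\alpha)$, any fixed $\psi$ with $\psi(\alpha)\ne0$ shows, by \eqref{div}, that $\tau(\lambda)\to\infty$.

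Suppose that $\tau(\lambda_j)\ge1$ along a sequence $\lambda_j\downarrow\lambda_*:=\Omega(\beta)$, and let $\psi$ be a weak limit of maximizers. Their integrals over $(-\infty,\alpha]$ converge. Hence their negative contributions from $[\beta,\infty)$ stay bounded, and Fatou's lemma and \eqref{div} force $\psi(\beta)=0$. Moreover,
\[
1\le\int_{(-\infty,\alpha]}\frac{\psi^2\,d\mu}{\Omega-\lambda_*},\qquad \int(\psi'^2+n^2\psi^2)\,dx\le1 .
\]
On $(-\infty,\beta)$ the function $E=e^x(\Omega-\lambda_*)$ is positive. For $\zeta\in C_c^\infty(-\infty,\beta)$, test \eqref{E} with $\zeta^2/E$. Since $E'(\zeta^2/E)'\le\zeta'^2$, we obtain
\[
\int\frac{\zeta^2\,d\mu}{\Omega-\lambda_*}\le\int_{-\infty}^\beta(\zeta'^2+\zeta^2)\,dx .
\]
By density, this applies to the restriction of $\psi$ to $(-\infty,\beta)$. It gives $1\le1-\kappa\int_{-\infty}^\beta\psi^2$. So $\psi$ vanishes on $(-\infty,\beta)$, which contradicts the lower bound above. Thus $\tau<1$ near $\lambda_*$.

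(b) By the proof of (a), there is a compact interval $J\subset(\alpha,\beta)$ such that $\tau(\Omega(\cdot))-1$ has opposite signs at its endpoints. For $x_0\in J$, let $\tilde\mu$ be the modified measure and $\tilde\Omega$ its angular velocity. The measure $\tilde\mu/(\tilde\Omega-\tilde\Omega(x_0))$ is finite, and it is continuous in total variation with respect to $(\delta,x_0)$, up to $\delta=0$. So for small $\delta$ the corresponding supremum equals $1$ at some $x_0\in J$. The function $\psi/(\tilde\Omega-\tilde\Omega(x_0))$ belongs to $L^2(\tilde\mu)$, thanks to the factor $(x-x_0)^2$, and it is the required eigenfunction.
\end{proof}

\section{Perturbing the profile}

In this section $\cM$ is $\cM_\rho$ or $\cM_\rho^*$. Lengths and moduli of continuity refer to the variable $r$.

\subsection{Continuity of the spectral measures}

\begin{lemma}\label{l:cont}
Let $\varpi_j\to\varpi$ uniformly, all of them monotone vortices, and let $L_n^{j}$ be the operator associated with $\varpi_j$. For $f,g\in C_c(0,\infty)$ and $F$ continuous on $\R$,
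\[
\langle F(L_n^{j})f,g\rangle_{L^2(\mu_j)}\to\langle F(L_n)f,g\rangle_{L^2(\mu)} .
\]
\end{lemma}

\begin{proof}
The angular velocities converge uniformly. The measures $\mu_j$ have bounded mass and converge to $\mu$ against functions in $C_0=C_0(0,\infty)$. Formula \eqref{evol} defines $L_n^j$ and $L_n$ as uniformly bounded operators on $C_0$.

For $f\in C_0$, the family $\{G_n(x,\cdot)f:x\in\R\}$ is equicontinuous and vanishes uniformly at both ends, so it is precompact in $C_0$. Hence $L_n^jf\to L_nf$ uniformly. By induction the same holds for all powers, which proves the lemma for polynomial $F$. All the spectra lie in a fixed compact interval, so the Weierstrass theorem gives the general case.
\end{proof}

\subsection{Staircase profiles}
We first build a Cantor measure that barely fails to have a Lipschitz distribution function. Put $q_k=2^k\rho(2^{-k})$. By the assumptions on $\rho$, we have $q_k\le q_{k+1}\le2q_k$ and $q_k\to\infty$. Set
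\[
\vartheta_k=\tfrac12\big((q_0/q_k)^{1/2}+2^{-k}\big),\qquad \ell_k=2^{-k}\vartheta_k .
\]
Then $\vartheta_0=1$, $\vartheta_k/2\le\vartheta_{k+1}<\vartheta_k$, $\vartheta_k\to0$ and $\vartheta_kq_k\to\infty$.

Starting from $[0,1]$, replace each interval of generation $k$, of length $\ell_k$, by its two end subintervals of length $\ell_{k+1}$. Let $\gamma$ be the probability measure giving mass $2^{-k}$ to each interval of generation $k$. Its support has Lebesgue measure zero, because $2^k\ell_k\to0$.

An interval $J$ with $\ell_{k+1}\le|J|<\ell_k$ meets at most two intervals of generation $k$. Hence $\gamma(J)\le 2\ell_k/\vartheta_k\le8|J|/\vartheta_k$. Define $g(t)=8/\vartheta_k$ on $[\ell_{k+1},\ell_k)$ and $g(t)=8$ for $t\ge1$. Then $g$ is non-increasing, and
\begin{equation}\label{cantor}
\gamma(J)\le|J|\,g(|J|),\qquad t\,g(t)=o(\rho(t))\quad\text{as }t\to0 .
\end{equation}
The second assertion holds because $\rho(t)/t\ge q_k$ for $t\le 2^{-k}$.

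A \emph{copy} of $\gamma$ is its image under an affine map of $[0,1]$ onto an interval in $[0,\infty)$ of length $l\le1$. Such a copy gives $J$ mass at most $l^{-1}|J|\,g(|J|)$. A \emph{staircase} is a monotone vortex whose measure $\mu$ is a finite positive combination of copies of $\gamma$. By \eqref{cantor}, staircases belong to $\cM$.

\begin{lemma}\label{l:pp}
If $\varpi$ is a staircase and $n\ge2$, then $L^2(\mu)$ has an orthonormal basis of eigenfunctions of $L_n$ whose eigenvalues are isolated and of finite multiplicity.
\end{lemma}

\begin{proof}
Since $\varpi'=0$ almost everywhere, there is no absolutely continuous spectrum, by Theorem \ref{thmA}(a). Since $2^{-k}\ge\ell_k$, each point of $\supp\mu$ lies in arbitrarily short intervals $J$ with $\mu(J)\ge c|J|$. Thus $Z$ is disjoint from $\supp\mu$. By Theorem \ref{thmA}(b), the whole spectral measure is carried by points $\lambda\in(0,\Omega_0)$ with $x_\lambda\notin\supp\mu$. Lemma \ref{l:basic}(b) concludes the proof.
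\end{proof}

\begin{lemma}\label{l:dense}
The staircases are dense in $\cM$. So are the strictly decreasing vortices with $Z=\emptyset$.
\end{lemma}

\begin{proof}
We use the following observation. If $f_j\to f$ uniformly, and all these functions have a common modulus of continuity that is $o(\rho)$, then $\|f_j-f\|_\rho\to0$. To see this, treat the cases $|r-s|\le\delta$ and $|r-s|>\delta$ separately.

Given $\varpi\in\cM$, consider the functions
\[
\max\Big(0,\ \frac1\delta\int_0^\delta\varpi(r+s)\,ds-\delta\Big).
\]
They are non-increasing, Lipschitz and compactly supported. They lie below $\varpi$, share its modulus of continuity, and converge to it uniformly as $\delta\to0$. So they converge in $\cM$, and we may assume that $\varpi$ has compact support and Lipschitz constant $M$.

The vortices $\varpi+\delta e^{-r}$ are strictly decreasing, have $Z=\emptyset$, and converge to $\varpi$ in $\cM$.

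For the staircases, divide $[0,\infty)$ into cells of length $l\le1$. On each cell, replace $\mu$ by the multiple of the copy of $\gamma$ on that cell which has the same mass. This mass is at most $Ml$. The resulting staircase $\varpi_l$ satisfies $|\varpi_l-\varpi|\le Ml$, and its support lies in a fixed bounded set. Its measure gives an interval of length $t\le l$ mass at most $2Mt\,g(t)$, and an interval of length $t>l$ mass at most $3Mt$. By \eqref{cantor} and the observation, $\varpi_l\to\varpi$ in $\cM$ as $l\to0$.
\end{proof}

\section{Proof of the main theorems}

Fix a countable subset of $C_c(0,\infty)$ that is dense in $C_0(0,\infty)$. Enumerate the products of its elements with the functions $e^{in\theta}$, $|n|\ge2$, as $e_i=f_i(r)e^{in_i\theta}$, $i\ge1$. These span a dense subspace of $\cH$ for every vortex. Also enumerate as $J_1,J_2,\dots$ the intervals with positive rational endpoints.

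\subsection{Proof of Theorem \ref{thmB}}
(a) Consider the set of $\varpi\in\cM_{\rm Lip}$ with $\operatorname{ess\,sup}_{[1/k,k]}\varpi'<0$. It is open. It is also dense, as one sees by adding $\delta e^{-r}$. A vortex that belongs to all these sets has $Z=\emptyset$, and Theorem \ref{thmA} applies.

(b) For $k\ge1$, define the following subsets of $\cM$:
\begin{align*}
\mathcal A_k&=\{\varpi:\ \text{for some }t>k,\ |\langle U(t)e_i,e_j\rangle|<1/k\text{ for all }i,j\le k\},\\
\mathcal B_k&=\{\varpi:\ \text{for some }t>k,\ \|U(t)e_i-e_i\|<1/k\text{ for all }i\le k\},\\
\mathcal C_k&=\{\varpi:\ \varpi\text{ is not constant on }J_k\}.
\end{align*}
The sets $\mathcal C_k$ are open, and so are $\mathcal A_k$ and $\mathcal B_k$ by Lemma \ref{l:cont}. By Theorem \ref{thmA}, both $\mathcal A_k$ and $\mathcal C_k$ contain all strictly decreasing vortices in $\cM$ with $Z=\emptyset$. By Lemma \ref{l:dense}, they are dense.

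The set $\mathcal B_k$ contains all staircases, and so it is dense too. Indeed, by Lemma \ref{l:pp}, we can approximate $e_1,\dots,e_k$ within $1/(3k)$ by finite combinations of eigenvectors of $U(t)$. By Dirichlet's theorem on simultaneous approximation, there are arbitrarily large $t$ at which the finitely many phases involved are all as close to $1$ as we wish.

Now let $\varpi$ belong to all the sets $\mathcal A_k$, $\mathcal B_k$ and $\mathcal C_k$. It is strictly decreasing. Let $s_k$ and $t_k$ be the times provided by $\mathcal A_k$ and $\mathcal B_k$. Since $U(t)$ is unitary and the $e_i$ span a dense subspace, $U(s_k)\to0$ weakly and $U(t_k)\to I$ strongly.

The first limit excludes eigenvalues. By (F3), the second excludes absolutely continuous spectrum. So every $L_n$ is purely singular continuous. The statements on the velocity follow from \eqref{energy}, Lemma \ref{l:basic}(c) and the RAGE theorem. Finally, $\mathbf v(0)\ne0$ when $\varphi\ne0$, because the $K_n$ are injective. Hence no non-zero datum is damped. \qed

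\subsection{Proof of Theorem \ref{thmC}}
We fill in the gaps of a staircase while keeping its eigenvalues. Say that a vortex has property $\mathcal P(k,N)$ if the following holds. For each $i\le k$, there is a spectral projection $\Pi$ of $L_{|n_i|}$, associated with finitely many isolated eigenvalues, such that
\[
\operatorname{rank}\Pi\le N,\qquad\|(1-\Pi)f_i\|_{L^2(\mu)}<1/k .
\]
By Lemma \ref{l:pp}, for every staircase and every $k$ there is an $N$ such that $\mathcal P(k,N)$ holds.

\smallskip
\emph{Step 1: adding one step.} Suppose a staircase has the properties $\mathcal P(k,N_k)$ for $k\le j$. We claim that there is a copy $\gamma'$ of $\gamma$, supported in $J_j$, such that the staircase with measure $\mu+\delta\gamma'$ has the same properties for all small $\delta>0$.

Let $\Lambda$ be the finite set of eigenvalues involved. Since $\supp\mu$ is closed and nowhere dense, we can choose $\gamma'$ with support disjoint from $\supp\mu$ and from the critical radii $e^{x_\lambda}$, $\lambda\in\Lambda$. The map
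\[
f\mapsto\big(f|_{\supp\mu},\ \sqrt\delta\,f|_{\supp\gamma'}\big)
\]
is unitary from $L^2(\mu+\delta\gamma')$ onto $L^2(\mu)\oplus L^2(\gamma')$. It transforms the new operator $L_n$ into
\[
\begin{pmatrix}\Omega_\delta-K_n&-\sqrt\delta\,S\\-\sqrt\delta\,S^*&\Omega_\delta-\delta K_n'\end{pmatrix}.
\]
Here $S$ and $K_n'$ are bounded integral operators with kernel $G_n$, independent of $\delta$, and $|\Omega_\delta-\Omega|\le\delta/2$.

As $\delta\to0$, this matrix converges in norm to $L_n\oplus\Omega$, and the image of $f_i$ converges to $(f_i,0)$. The spectrum of the second summand is the compact set $\Omega(\supp\gamma')$, which does not meet $\Lambda$. So the eigenvalues involved remain isolated, with the same eigenspaces, for the limit operator. The claim follows from (F4).

\smallskip
\emph{Step 2: iteration.} Let $\varpi\in\cM$ and $\e>0$. By Lemma \ref{l:dense}, choose a staircase $\varpi_1$ within $\e/2$ of $\varpi$. Choose $N_1$ such that it has $\mathcal P(1,N_1)$. Given $\varpi_j$, apply Step 1 with $\delta$ so small that the new staircase $\varpi_{j+1}$ is within $2^{-j-1}\e$ of $\varpi_j$. Then choose $N_{j+1}$ such that $\varpi_{j+1}$ has $\mathcal P(j+1,N_{j+1})$.

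The sequence converges in $\cM$ to a vortex $\varpi_\infty$ within $\e$ of $\varpi$. Its measure charges every $J_j$, so $\varpi_\infty$ is strictly decreasing.

\smallskip
\emph{Step 3: the limit.} Fix $i$, and let $\sigma_j$ be the spectral measure of $f_i$ for the operator $L_{|n_i|}$ of $\varpi_j$. By Lemma \ref{l:cont}, $\sigma_j\to\sigma_\infty$ weakly on a fixed compact interval. For $j\ge k\ge i$, there is a set of at most $N_k$ points whose complement has $\sigma_j$-mass less than $k^{-2}$. Along a subsequence these points converge. The complement of the set of their limits is open, and has $\sigma_\infty$-mass at most $k^{-2}$. Since $k$ is arbitrary, $\sigma_\infty$ is purely atomic. As the $e_i$ span a dense subspace, every $L_n$ of $\varpi_\infty$ has an orthonormal basis of eigenfunctions.

The measure of $\varpi_\infty$ has full support. By Weyl's theorem and Lemma \ref{l:basic}(b), the spectrum of $L_n$ is $[0,\varpi_\infty(0)/2]$, and so the eigenvalues are dense in this interval. Every orbit of $U(t)$ is a uniform limit of trigonometric polynomials, hence almost periodic. If $\varphi\neq0$, the closure of its orbit is a compact subset of a sphere of $\cH$. On it the energy \eqref{energy} is continuous and positive, and so it is bounded below. \qed

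\subsection{Proof of Corollary \ref{corD}}
Let $\mathbf v$ be the velocity of the linear solution with datum $\varphi=-\pa_\theta\chi$. It is non-zero because $\mu$ has full support. By Theorem \ref{thmB}(b), it is enough to show that
\begin{equation}\label{lim}
\mathbf v^\e:=\e^{-1}(\mathbf u^\e-\bu)\to\mathbf v\quad\text{in }C([0,T];L^2)\quad\text{for every }T>0 .
\end{equation}

The profile $\varpi$ has finite second moment, and $\varpi\circ Y_\e^{-1}-\varpi$ is bounded, compactly supported and of mean zero. Yudovich's theorem, in the form given in \cite[Chapter 5]{Ch}, yields a unique global solution with vorticity in $L^1\cap L^\infty$ and with $\mathbf v^\e\in C(\R;L^2)$. It satisfies
\[
\pa_t\mathbf v^\e+\mathbf u^\e\cdot\nabla\mathbf v^\e+\mathbf v^\e\cdot\nabla\bu+\nabla q^\e=0 .
\]
Since $r\Omega'(r)=\varpi-2\Omega$ is bounded, $\bu$ is Lipschitz. The energy estimate then gives $\|\mathbf v^\e(t)\|_{L^2}\le e^{Ct}\|\mathbf v^\e(0)\|_{L^2}$. Moreover,
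\[
\mathbf v^\e(0)=-\nabla^\perp\Delta^{-1}\dv\Big(\frac1\e\int_0^\e(\varpi\circ Y_s^{-1})\,\nabla^\perp\chi\,ds\Big)\to\mathbf v(0)\quad\text{in }L^2 .
\]

Equation \eqref{linear} is the curl of $\pa_t\mathbf v+\bu\cdot\nabla\mathbf v+\mathbf v\cdot\nabla\bu+\nabla q=0$. Let $\mathbf v_k$ be a spatial mollification of $\mathbf v$ at scale $1/k$. By the commutator lemma of Friedrichs, $\mathbf v_k$ solves the same equation with a right-hand side $\mathbf r_k\to0$ in $L^1(0,T;L^2)$. The difference $\mathbf d=\mathbf v^\e-\mathbf v_k$ satisfies
\[
\pa_t\mathbf d+\mathbf u^\e\cdot\nabla\mathbf d+\mathbf d\cdot\nabla\bu+\nabla\tilde q=-\e\,\mathbf v^\e\cdot\nabla\mathbf v_k-\mathbf r_k .
\]
Therefore
\[
\sup_{[0,T]}\|\mathbf d\|_{L^2}\le C_T\Big(\|\mathbf d(0)\|_{L^2}+\e\sup_{[0,T]}\|\nabla\mathbf v_k\|_{L^\infty}+\|\mathbf r_k\|_{L^1(0,T;L^2)}\Big).
\]
Letting first $\e\to0$ and then $k\to\infty$ proves \eqref{lim}. \qed

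\section*{Appendix}

We derive \eqref{evol} and \eqref{energy}. In the variable $x=\log r$, we have $\Delta=r^{-2}(\pa_x^2+\pa_\theta^2)$, and the area element is $r^2\,dx\,d\theta$. For $w$ as in \eqref{ansatz}, the stream function $\Psi=\sum\Psi_ne^{in\theta}$ therefore solves
\[
\Psi_n''-n^2\Psi_n=\varphi_n\,\mu,\qquad\text{so that}\qquad\Psi_n=-K_{|n|}\varphi_n .
\]
It follows that
\[
\|\mathbf v\|_{L^2}^2=2\pi\sum_n\int\big(|\Psi_n'|^2+n^2|\Psi_n|^2\big)\,dx=2\pi\sum_n\langle K_{|n|}\varphi_n,\varphi_n\rangle ,
\]
which is \eqref{energy}.

The radial velocity is $v_r=-r^{-1}\pa_\theta\Psi$. Each of its modes is continuous in $r$, so it can be multiplied by $\mu$. The last term of \eqref{linear}, which equals $\dv(\varpi\mathbf v)$, is the measure $\pa_\theta\Psi\,d\mu\,d\theta$. Hence \eqref{linear} reads
\[
\pa_t\varphi+\Omega\,\pa_\theta\varphi+\pa_\theta\Psi=0\qquad\text{$\mu\otimes d\theta$-almost everywhere}.
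\]
Taking Fourier coefficients gives \eqref{evol}.

\end{document}
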